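\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\CP{{\mathbb{CP}}}
\DeclareMathOperator{\Tr}{Tr}

\title{Scissors and the Thom problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Let $\alpha$ be a two-dimensional cohomology class of a closed oriented manifold of dimension $2m \geq 8$. We determine the least middle Betti number of a taut submanifold dual to $d\alpha$, up to an error of order $d^{m-1}$. We also show that a smooth hypersurface of $\CP^m$ attains this minimum precisely when its degree is one or two.
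\end{abstract}

\maketitle

\section{Introduction}

Kronheimer and Mrowka proved the Thom conjecture: no smooth surface in $\CP^2$ has smaller genus than a smooth algebraic curve in its homology class~\cite{KM}. The Thom problem asks, more generally, for the simplest submanifold representing a given class of codimension two. Let $X$ be a closed connected oriented smooth manifold of dimension $2m$, and let $M \subset X$ be a closed oriented submanifold of codimension two with exterior $E$. Following Thomas and Wood~\cite{TW}, we call $M$ taut if the pair $(E,\partial E)$ is $(m-1)$-connected. Every class has taut representatives, and smooth ample hypersurfaces are taut. As in the Lefschetz theorem, all Betti numbers of a taut submanifold are dictated by $X$, except for the middle one. For $x \in H^2(X;\Z)$ we therefore set
$$b(x)=\min\{b_{m-1}(M) \mid M \subset X \text{ is taut and dual to } x\}.$$
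Our main result gives the growth of this function along every ray, in every such manifold of dimension at least eight.

\begin{theorem} Let $m \geq 4$ and $\alpha \in H^2(X;\Z)$. There is a constant $C$, depending on $X$ and $\alpha$, such that for all $d \geq 1$
$$\bigl|\, b(d\alpha)-e_m \, |\alpha^m| \, d^m \bigr| \leq C d^{m-1}.$$
\end{theorem}

Here $\alpha^m$ is evaluated on the fundamental class, and the numbers $e_m$ are defined by
$$\sec z+\tan z=\sum_{m \geq 0} e_m z^m.$$
Thus $e_4=\frac{5}{24}$, $e_5=\frac{2}{15}$ and $e_6=\frac{61}{720}$. There is no hypothesis on the fundamental group of $X$. If $X$ is projective and $\alpha$ is ample, an algebraic hypersurface dual to $d\alpha$ has middle Betti number $\alpha^m d^m+O(d^{m-1})$. It exceeds the minimum by the asymptotic factor $1/e_m$, which is exponentially large in $m$.

The lower bound in Theorem~1 comes from signatures and is due to Thomas and Wood; our contribution is the upper bound. Freedman~\cite{Fr} showed that their bounds are almost attained in $\CP^m$ when $m \geq 4$ is even and the degree is prime. Apart from some small degrees, algebraic hypersurfaces are not minimal in these cases. Ruberman, Slapar and Strle~\cite{RSS} point out that this leaves open composite degrees and all projective spaces of odd complex dimension. They show that hypersurfaces of degree $d \geq 5$ in $\CP^3$ are not minimal, by lowering $b_2$ from about $d^3$ to about $\frac34 d^3$, and they suggest that Freedman's method should yield non-minimality in the higher odd dimensions. We decide the question of minimality in all remaining cases.

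\begin{theorem} Let $m \geq 4$. A smooth hypersurface of degree $d$ in $\CP^m$ has the least middle Betti number among the taut submanifolds in its homology class if and only if $d \leq 2$.
\end{theorem}

The proof of Theorem~1 rests on the scissor equivalence that Baader introduced for torus links~\cite{Ba}. He cuts a rectangle of crossings into pieces and reassembles them. The price is the length of the cuts rather than the area, and the obstruction is read off from the profile of the signature function. We do the same with the $m$-dimensional cube of vanishing cycles of the Fermat singularity. Cutting the cube into equal smaller cubes costs $O(d^{m-1})$ and removes all arithmetic obstructions. We then slice the small cubes into strips, along which the signature profile is redistributed so that signs alternate as often as possible. This produces a large subgroup on which the Seifert form vanishes, and we remove it by ambient surgery. The plan of working inside a single Milnor fibre is taken from~\cite{RSS}, where the subgroups come from the work of Baader, Feller, Lewark and Liechti on torus knots~\cite{BFLL}. Our method does not give the exact value of $b(d\alpha)$, and it needs $m \geq 4$ for the Whitney trick inside $M$.

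Section~2 contains the scissor construction. In Section~3 we turn it into surgery and prove Theorem~2. The upper and lower bounds of Theorem~1 occupy Sections~4 and~5, respectively. At the end we show that the leading term stays the same if tautness is relaxed to the Lefschetz condition used in~\cite{RSS}.

\section{Scissor equivalence for cubes}

We fix $m \geq 4$. For $k \geq 2$, let $L_k$ be the abelian group with generators $\epsilon_a$, $a \in \Z/k$, and the single relation $\sum \epsilon_a=0$. It carries the bilinear form
$$\theta(\epsilon_a,\epsilon_b)=\begin{cases} \phantom{-}1 & \text{if $b=a$,} \\ -1 & \text{if $b=a+1$,} \\ \phantom{-}0 & \text{otherwise.} \end{cases}$$
In the basis $\epsilon_1,\ldots,\epsilon_{k-1}$ this form is triangular and unimodular. The cube of side $k$ is the tensor power $H_k=L_k^{\otimes m}$, with the product form, again denoted by $\theta$. Up to sign and transposition, this is the Seifert form of the Milnor fibre of $z_1^k+\cdots+z_m^k$ (see~\cite{Sa}); neither ambiguity will matter. The shift $\epsilon_a \mapsto \epsilon_{a+1}$, applied to all factors at once, is an isometry $T$ of $H_k$ with $T^k=1$. A check on generators gives
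\begin{equation}
\theta(v,u)=(-1)^m \theta(u,Tv).
\label{monodromy}
\end{equation}
The subgroup $\epsilon_0 \otimes L_k^{\otimes (m-1)}$ generates $H_k$ over $\Z[T]$, so this module has $(k-1)^{m-1}$ generators. A subgroup or subspace is called isotropic if $\theta$ vanishes on it.

\begin{proposition} The cube $H_d$ has an isotropic direct summand whose rank $r$ satisfies
$$2r \geq (1-e_m)d^m-O(d^{m-1}).$$
\end{proposition}

We begin with the signature profile, following Brieskorn~\cite{Br}. Let $k=2J+1 \geq 3$ be odd and $\zeta=\exp(2\pi i/k)$. Extend $\theta$ to complex coefficients, antilinearly in the first variable. The vectors $w_x=\sum_a \zeta^{-ax}\epsilon_a$, $1 \leq x \leq k-1$, form an orthogonal basis of $L_k \otimes \C$. The shift multiplies $w_x$ by $\zeta^x$, and
$$\theta(w_x,w_x)=k(1-\zeta^{-x})=2k \sin(\pi x/k) \cdot i e^{-\pi i x/k}.$$
Their tensor products form an orthogonal basis of $H_k \otimes \C$, indexed by $x \in \{1,\ldots,k-1\}^m$. Write $|x|$ for the sum of the coordinates. The $\zeta^j$-eigenspace $H(j)$ of $T$ is spanned by the basis vectors with $|x| \equiv j \pmod k$. For all $j \not\equiv 0$ it has the same dimension,
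$$\rho=\frac{(k-1)^m-(-1)^m}{k}.$$
Put $\varphi_j=i^m e^{-\pi i j/k}$. For $1 \leq j \leq J$, the form $\theta/\varphi_j$ is Hermitian and non-degenerate on $H(j)$, with signature
$$\delta_j=\sum_{l \geq 0} (-1)^l \, \#\{x : |x|=j+kl\}.$$

\begin{lemma} $\displaystyle \sum_{j=1}^J |\delta_j|=\tfrac12 e_m k^m+O(k^{m-1})$.
\end{lemma}

\begin{proof} Averaging over the roots of $\eta^k=-1$, we find
\begin{align*}
\delta_j &=\frac1k \sum_{\eta} \eta^{-j}(\eta+\eta^2+\cdots+\eta^{k-1})^m \\
&=\frac1k \sum_{l \text{ odd},\ |l|<k} e^{-\pi i lj/k} \Bigl( i \cot \frac{\pi l}{2k} \Bigr)^m.
\end{align*}
For $0<|y|<\pi/2$ we have $\cot^m y=y^{-m}+O(|y|^{2-m})$. It follows that $\delta_j=\pm k^{m-1}\Delta(j/k)+O(k^{m-2})$, uniformly in $j$, where
$$\Delta(u)=2 \Bigl( \frac{2}{\pi} \Bigr)^m \sum_{l=1,3,5,\ldots} \frac{f(\pi l u)}{l^m},$$
with $f=\sin$ for odd $m$ and $f=\cos$ for even $m$. In both cases $|f(ly)| \leq l|f(y)|$ for odd $l$. Since $3^{1-m}+5^{1-m}+\cdots<1$, the first term dominates, and $\Delta \geq 0$ on $[0,\frac12]$. Therefore
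$$\int_0^{1/2} |\Delta(u)| \, du=\Bigl( \frac{2}{\pi} \Bigr)^{m+1} \sum_{s \geq 0} \frac{(-1)^{s(m+1)}}{(2s+1)^{m+1}}=\frac{e_m}{2}.$$
The last equality is Euler's formula, which comes from the partial fraction expansions of $\sec$ and $\tan$. As $\Delta$ is Lipschitz, the lemma follows by comparing the integral with a Riemann sum.
\end{proof}

Let $R=\Q[t]/(1+t+\cdots+t^{k-1})$. This is a product of cyclotomic fields, with the involution $\bar t=t^{-1}$ and the trace $\Tr \gamma=\sum_{j=1}^{k-1} \gamma(\zeta^j)$. For a unit $\gamma \in R$, the strip $\langle \gamma \rangle$ is the rational vector space $R$ with the bilinear form $\Tr(\gamma \bar u v)$. Suppose that
$$\gamma(\zeta^j) \in s_j \varphi_j \R_{>0}, \quad s_j=\pm 1, \quad 1 \leq j \leq J.$$
We then call $s_1,\ldots,s_J$ the signs of the strip, and an index $j$ with $s_j=s_{j+1}$ a repetition. The next lemma uses that four copies of a strip remember only its signs. The same phenomenon bounds the torsion of Levine's algebraic concordance group~\cite{Le2}.

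\begin{lemma} If the signs of $\langle \gamma \rangle$ have $c$ repetitions, then the orthogonal sum of four copies of $\langle \gamma \rangle$ has an isotropic subspace of dimension at least $4(J-c-2)$.
\end{lemma}

\begin{proof} We may assume $J-c-2>0$. The numbers $y_j=2\cos(2\pi j/k)$, $1 \leq j \leq J$, are decreasing. Choose $g \in \Q[y]$ of degree $c$ with one root strictly between $y_j$ and $y_{j+1}$ for each repetition $j$. The sign of $(-1)^j s_j g(y_j)$ is then independent of $j$. Let $\kappa \in \{1,2\}$ have the parity of $m$, and set
$$\gamma'=\pm \, t^J (t-t^{-1})^{\kappa} \, g(t+t^{-1}).$$
At $t=\zeta^j$ we have $t^J=(-1)^j e^{-\pi i j/k}$ and $t-t^{-1} \in i\R_{>0}$. With the right choice of the overall sign, $\langle \gamma' \rangle$ therefore has the same signs as $\langle \gamma \rangle$.

The quotient $\gamma/\gamma'$ is a totally positive element of the subalgebra of $R$ fixed by the involution. Every totally positive element of a number field is a sum of four squares~\cite{Si}. Multiplication by a quaternion thus provides a $4 \times 4$ matrix $A$ over this subalgebra with $A^{\top}A=(\gamma/\gamma')I$. This matrix is an isometry from four copies of $\langle \gamma \rangle$ to four copies of $\langle \gamma' \rangle$.

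For $|l| \leq J-c-3$, all exponents of the Laurent polynomial $t^l\gamma'$ lie between $1$ and $k-1$. Its values at the $k$-th roots of unity add up to zero, and its value at $1$ is zero. Hence $\Tr(t^l\gamma')=0$, which means that $1,t,\ldots,t^{J-c-3}$ span an isotropic subspace of $\langle \gamma' \rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~1] We may assume $d \geq 6$. Let $k=2J+1$ be the largest odd number with $2k \leq d$. The elements $\epsilon_1,\ldots,\epsilon_{k-1}$ and $\epsilon_{k+1},\ldots,\epsilon_{2k-1}$ of $L_d$ span two copies of $L_k$, which are orthogonal in both orders. Cutting all $m$ factors in this way, we find an orthogonal sum of $2^m$ copies of $H_k$ inside $H_d$.

Next we slice $H_k$. The space $H'=(T-1)(H_k \otimes \Q)$ is a free $R$-module of rank $\rho$, with $t$ acting as $T$. Since $T$ is an isometry, there is a unique sesquilinear form $h \colon H' \times H' \to R$ with $\theta=\Tr h$. It satisfies
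$$h(u,v)(\zeta^j)=\theta(u_j,v_j),$$
where $u_j$ denotes the component of $u$ in $H(j)$. In particular, $h$-orthogonality is a symmetric relation.

Let $(s_{aj})$ be any $\rho \times J$ matrix of signs whose $j$-th column has sum $\delta_j$. We claim that $H'$ is an orthogonal sum of $\rho$ strips whose signs are the rows of this matrix. Indeed, $H'$ is dense in $H' \otimes \R \cong H(1) \oplus \cdots \oplus H(J)$, and the Hermitian form $\theta/\varphi_j$ takes values of sign $s_{1j}$ on $H(j)$. So there is $v \in H'$ with $h(v,v)(\zeta^j) \in s_{1j}\varphi_j\R_{>0}$ for all $j \leq J$. The element $h(v,v)$ is a unit, and $Rv$ splits off as a strip. Its orthogonal complement has signatures $\delta_j-s_{1j}$, and the claim follows by induction.

We choose the matrix column by column. To obtain column $j+1$, take the negative of column $j$ and change $\frac12|\delta_j+\delta_{j+1}|$ of its entries, so that the sum becomes $\delta_{j+1}$. Only the changed entries create repetitions. All rows together thus have at most $\sum_{j=1}^J |\delta_j|$ repetitions.

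Now arrange the $2^m$ small cubes in groups of four and apply Lemma~2 to every strip. We obtain an isotropic subspace of $H_d \otimes \Q$ whose dimension $r$ satisfies
$$2r \geq 2^{m+1} \Bigl( \rho (J-2)-\sum_{j=1}^J |\delta_j| \Bigr)=(1-e_m)(2k)^m+O(k^{m-1}),$$
by Lemma~1. Its intersection with $H_d$ is a direct summand, and $2k \geq d-3$.
\end{proof}

\section{Surgery in a ball}

Surgery along an arbitrary isotropic subgroup may destroy tautness. Let $\Lambda=\Z[t^{\pm 1}]$, and let $H$ be a lattice with a bilinear form $\theta$. We call an isotropic subgroup $U \subset H$ admissible if the $\Lambda$-linear map
\begin{equation}
\Lambda \otimes H \to \Lambda \otimes U^*, \quad v \mapsto \theta(\cdot,v)+t \, \theta(v,\cdot)
\label{admissible}
\end{equation}
is surjective. The condition is unchanged by the substitutions $t \mapsto \pm t^{\pm 1}$. It is a variant of the notion of an Alexander-trivial subgroup in~\cite{BFLL}. Let $\Pi$ be the lattice with basis $a,b$ in which $\theta(a,b)=1$ and the other three pairings vanish. The following lemma says that admissibility costs no more than a face of the cube.

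\begin{lemma} Let $U \subset H_d$ be an isotropic direct summand and $q=(d-1)^{m-1}$. Then the orthogonal sum $H_d \oplus \Pi^q$ contains an admissible subgroup of the same rank as $U$.
\end{lemma}

\begin{proof} Let $g_1,\ldots,g_q$ generate $H_d$ over $\Z[T]$, and write $\psi(v)=\theta(\cdot,v)|_U$. The map $\psi \colon H_d \to U^*$ is onto, because $\theta$ is unimodular and $U$ is a summand. By~(\ref{monodromy}), the relation $\psi(Tv)=\pm t^{-1}\psi(v)$ holds in the cokernel of~(\ref{admissible}). This cokernel is therefore generated by $\psi(g_1),\ldots,\psi(g_q)$. Let $a_i,b_i$ be the basis of the $i$-th copy of $\Pi$, and put
$$U'=\Bigl\{ u+\sum_{i=1}^q \theta(u,g_i) a_i \Bigm| u \in U \Bigr\} \cong U.$$
This subgroup is isotropic. The map~(\ref{admissible}) for $U'$ agrees with that for $U$ on $H_d$, and it sends $b_i$ to $\psi(g_i)$. Hence it is onto.
\end{proof}

We will use two standard facts. First, a CW pair is $(m-1)$-connected if and only if, up to homotopy, the larger space arises from the smaller one by attaching cells of dimension at least $m$. In particular $(X,M)$ is $(m-1)$-connected for taut $M$, and Poincar\'e duality gives
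\begin{equation}
\chi(M)=(-1)^{m-1}b_{m-1}(M)+\text{const},
\label{euler}
\end{equation}
where the constant depends only on $X$. Second, for small $\tau \neq 0$, the part of $\{z_1^d+\cdots+z_m^d=\tau\}$ in a ball $B$ around the origin is isotopic to a fibre $F \subset \partial B$ of the Milnor fibration, with its interior pushed into $B$. This fibre has the homotopy type of a wedge of $(m-1)$-spheres (see~\cite{Mi}, \cite{KN}). A ball in $X$ that meets $M$ in this way will be called a Fermat ball of degree $d$.

\begin{proposition} Let $M \subset X$ be taut, with a Fermat ball $B$ of degree $d$. Suppose that $H_d \oplus \Pi^q$ contains an admissible subgroup $U$ of rank $r$. Then there is a taut submanifold $M'$, homologous to $M$ and equal to $M$ outside $B$, with
$$b_{m-1}(M')=b_{m-1}(M)+2q-2r.$$
\end{proposition}

\begin{proof} Put $n=m-1 \geq 3$. For a properly embedded oriented submanifold $G \subset B$ of codimension two, let $E_G$ be its exterior in $B$. We say that $G$ is taut in $B$ if $(E_G,G \times S^1)$ is $n$-connected.

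\medskip
\noindent
i) \emph{The surgery.} Let $F_1 \subset S^{2m-1}$ be the connected sum of the Milnor fibre $F$ with $q$ standard copies of $S^n \times S^n$. Its Seifert form is $H_d \oplus \Pi^q$. Push $F_1$ into $B$, so that it lies on the boundary of a smaller concentric ball $B'$, apart from a radial collar. Up to homotopy, $E_{F_1}$ is the union of $F_1 \times S^1$ and the ball $B'$, glued along the product of $F_1$ with a half circle. Thus $F_1$ is taut in $B$, and the same holds for $F$. Moreover $\pi_1(E_{F_1})=\Z$, and the universal cover $\widetilde E_{F_1}$ is $n$-connected, with
$$H_m(\widetilde E_{F_1}) \cong \Lambda \otimes H_n(F_1).$$
The cycle $\hat v$ corresponding to $v \in H_n(F_1)$ is the product of $v$ with the other half circle, capped off in two consecutive lifts of $B'$.

We now apply Levine's construction~\cite[proof of Lemma~5]{Le1} to a basis $u_1,\ldots,u_r$ of $U$. The intersection form of $F_1$ is $\pm(\theta+(-1)^n\theta^{\top})$ and vanishes on $U$. As $n \geq 3$, the $u_i$ are represented by disjoint embedded spheres. Their linking numbers $\theta(u_i,u_j)$ are zero, so they bound disjoint embedded $m$-discs $D_i \subset B'$. The normal field of $F_1$ in $\partial B'$ extends to a nowhere zero normal field on $D_i$, because $\theta(u_i,u_i)=0$. Its orthogonal complement thickens $D_i$ to a handle $D^m \times D^n$ attached to $F_1$. Let $G \subset B$ be the result of ambient surgery along these handles. Then
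$$\chi(G)=\chi(F)+(-1)^n(2q-2r).$$
Setting $t=(-1)^n$ in~(\ref{admissible}), we see that the $u_i$ have dual classes for the intersection form. Hence $G$ is $(n-1)$-connected.

\medskip
\noindent
ii) \emph{Tautness in $B$.} Let $E''$ be the exterior of the union of $F_1$ and the handles. We recover $E_{F_1}$ from $E''$ by attaching $r$ cells of dimension $m$, the normal discs of the cores. We recover $E_G$ from $E''$ by attaching $r$ cells of dimension $m+1$, the normal discs of the cocores. Thus $\pi_1(E_G)=\Z$ is generated by a meridian, $\widetilde E_G$ is $(n-1)$-connected, and
$$H_n(\widetilde E_G)=H_n(\widetilde E'')=\operatorname{coker}\bigl( H_m(\widetilde E_{F_1}) \to \Lambda^r \bigr).$$
The map is given by the equivariant intersection numbers with the discs $D_i$. Only the two caps of $\hat v$ can meet the lifts of $D_i$. They do so in consecutive sheets, and the intersection numbers are the linking numbers of $u_i$ with the two push-offs of $v$. Up to signs independent of $i$ and $v$, these are $\theta(u_i,v)$ and $\theta(v,u_i)$. The cokernel is therefore zero by admissibility. So $\widetilde E_G$ is $n$-connected. Since $G \times \R$ is $(n-1)$-connected, $G$ is taut in $B$.

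\medskip
\noindent
iii) \emph{Tautness in $X$.} Let $M'$ be obtained from $M$ by replacing $F$ with $G$. Write the exterior of $M$ as $E=E_0 \cup_Y E_F$, where $Y$ is the exterior of $\partial F$ in $\partial B$. The pairs $(E,\partial E)$ and $(E_F,F \times S^1)$ are $n$-connected. Hence so is the pair formed by $E$ and its subspace
$$\partial E \cup E_F=\partial E_0 \cup_Y E_F.$$
The manifold $Y$ fibres over the circle with simply connected fibre, so $\pi_1(Y) \to \pi_1(E_F)$ is an isomorphism. By van Kampen's theorem, $\partial E_0$ and $E_0$ both have fundamental group $\pi=\pi_1(E)$. Excision gives $H_i(E_0,\partial E_0;\Z[\pi])=0$ for $i \leq n$, and the relative Hurewicz theorem shows that $(E_0,\partial E_0)$ is $n$-connected.

The exterior of $M'$ is built from its boundary by attaching first $E_G$ along $G \times S^1$, and then $E_0$ along $\partial E_0$. Both steps only need cells of dimension at least $m$. Thus $M'$ is taut, and its Betti number is given by~(\ref{euler}).
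\end{proof}

\begin{proof}[Proof of Theorem~2] All smooth hypersurfaces of degree $d$ are isotopic, and they are taut~\cite{TW}. For small $\tau \neq 0$, the hypersurface $z_1^d+\cdots+z_m^d=\tau z_0^d$ has a Fermat ball of degree $d$.

Let $d \geq 3$. The elements $\epsilon_1,\epsilon_2 \in L_d$ span a copy of $L_3$, so $H_d$ contains $H_3$. In $L_3^{\otimes 3}$, consider
$$w=\epsilon_0^{\otimes 3}+\epsilon_1^{\otimes 3}+\epsilon_2^{\otimes 3}, \quad y=\epsilon_0 \otimes \epsilon_0 \otimes \epsilon_1.$$
We have $\theta(w,w)=3-3=0$ and $\theta(w,y)=-1$. The elements
$$u=w \otimes \epsilon_1 \otimes \epsilon_1^{\otimes (m-4)}, \quad v=y \otimes \epsilon_2 \otimes \epsilon_1^{\otimes (m-4)}$$
of $H_3$ therefore satisfy $\theta(u,u)=0$, $\theta(u,v)=1$ and $\theta(v,u)=0$. Hence $\Z u$ is admissible in $H_d$, and Proposition~2 with $q=0$ lowers the middle Betti number by two.

Now let $d \leq 2$. For even $m$, the middle Betti number of the hypersurface is zero. For odd $m$, it equals $d$. In that case any homologous submanifold $M$ has $b_{m-1}(M) \geq 1$, since the $(m-1)$-st power of the hyperplane class is non-zero on $M$. It also has the same signature as the hypersurface, by formula~(\ref{tanh}) below. So $b_{m-1}(M) \equiv d \pmod 2$, and $b_{m-1}(M) \geq d$.
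\end{proof}

\section{The upper bound}

In an arbitrary manifold, we need a substitute for algebraic hypersurfaces. We start from the existence of taut representatives, which goes back to Kato and Matsumoto~\cite{KaM} and Quinn~\cite{Qu}. We include the argument, since we need it down to dimension four.

\begin{lemma} In a closed connected oriented manifold of dimension $2j \geq 4$, every two-dimensional cohomology class is dual to a taut submanifold.
\end{lemma}

\begin{proof} Take a non-empty dual submanifold $Y$ and a handle decomposition of its exterior, relative to the boundary and without $0$-handles. Suppose that the lowest index is $i<j$. By general position, the core of an $i$-handle extends to an embedded disc bounded by an embedded sphere in $Y$. The meridional direction along its boundary extends to a nowhere zero normal field on the disc, as $\pi_{i-1}(S^{2j-i-1})=0$. The orthogonal complement defines a handle $D^i \times D^{2j-1-i}$, along which we perform ambient surgery on $Y$.

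A regular neighbourhood of the union of $Y$ and this handle is also a regular neighbourhood of the union of the new submanifold and the cocore. In the exterior, the $i$-handle has thus been traded for a handle of index $2j-1-i \geq j$. After reordering the handles, we repeat this until no index is below $j$.
\end{proof}

From now on, the constants in $O(\cdot)$ may depend on $X$ and $\alpha$. Reversing the orientation of $X$ if necessary, we assume $N=\alpha^m \geq 0$. Let $L$ be a complex line bundle with $c_1(L)=\alpha$.

\begin{proposition} For every $d \geq 2$ there is a taut submanifold $M_d$ dual to $d\alpha$ that has $N$ disjoint Fermat balls of degree $d$ and satisfies
$$b_{m-1}(M_d)=Nd^m+O(d^{m-1}).$$
\end{proposition}

\begin{proof} By Lemma~4 there is a flag $X=X_m \supset X_{m-1} \supset \cdots \supset X_1$, independent of $d$, in which $X_{j-1}$ is taut in $X_j$ and dual to $\alpha|_{X_j}$. All $X_j$ are connected, and $L$ has degree $N$ on the surface $X_1$. We construct sections $f_j$ of $L^d$ over $X_j$, transverse to zero, whose zero sets $W_j$ are taut in $X_j$.

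Over $X_1$, choose a section with the following zeros: $N$ points near which it equals $z_1^d$, in a suitable coordinate and frame of $L$, and two simple zeros of opposite signs. Let $f_1$ be obtained by changing it to $z_1^d-\tau$ near the $N$ points, for small $\tau>0$. The set $W_1$ consists of $dN+2$ points. It is taut because it is not empty.

For $j \geq 2$, identify a tubular neighbourhood of $X_{j-1}$ in $X_j$ with the unit disc bundle of $L|_{X_{j-1}}$. There is a section $z_j$ of $L$ over $X_j$ that is tautological on this neighbourhood and has no zeros outside it. Let $\beta \colon X_j \to [0,1]$ be supported in the neighbourhood, with $\beta=1$ where $|z_j| \leq \frac12$. Choose $c_j>0$, independent of $\tau$, with $c_j|f_{j-1}|<2^{-d}$, and set
$$f_j=z_j^d-c_j \beta f_{j-1}.$$
This section is transverse to zero, and $W_j=\{z_j^d=c_jf_{j-1}\}$ is a $d$-fold cover of $X_{j-1}$ branched along $W_{j-1}$.

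We check that $W_j$ is taut. Let $Z$ be the disc bundle with a thin tube $\{|f_j|<\eta\}$ removed, and let $\partial=\{|f_j|=\eta\}$. Let $\nu \subset X_{j-1}$ be a tubular neighbourhood of $W_{j-1}$ on which $w=c_jf_{j-1}$ is the fibre coordinate. Over $\nu$, the pair $(Z,\partial)$ is a bundle with base $W_{j-1}$. Its fibre consists of the exterior of the smooth disc $\{w=z^d\}$ in a bidisc and the boundary of the tube around this disc. Both are homotopy equivalent to a meridian, so $Z|_\nu$ deformation retracts to $\partial|_\nu$.

Over the exterior of $W_{j-1}$, the pair $(Z,\partial)$ is a bundle whose fibre is a disc with $d$ holes, relative to the boundaries of the holes. Up to homotopy, this fibre has $d-1$ relative cells, all of dimension one. By induction, the base has relative cells of dimension at least $j-1$ only. Hence $Z$ arises from $\partial \cup Z|_\nu$ by attaching cells of dimension at least $j$. The rest of $X_j$ is attached by cells of dimension at least $j$ as well, because $X_{j-1}$ is taut. So $W_j$ is taut.

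Put $M_d=W_m$. Near each of the $N$ points, on a neighbourhood independent of $\tau$, we can rescale the coordinates $z_1,\ldots,z_m$ so that $M_d$ has the equation $z_1^d+\cdots+z_m^d=\tau$. For small $\tau$, this gives the Fermat balls. Finally, the recursion
$$\chi(W_j)=d\chi(X_{j-1})-(d-1)\chi(W_{j-1}), \quad \chi(W_1)=dN+2,$$
yields $\chi(M_d)=(-1)^{m-1}Nd^m+O(d^{m-1})$, and we conclude by~(\ref{euler}).
\end{proof}

\begin{proof}[Proof of Theorem~1, upper bound] By Proposition~1 and Lemma~3, the lattice $H_d \oplus \Pi^q$, with $q=(d-1)^{m-1}$, has an admissible subgroup of rank $r$, where $2r \geq (1-e_m)d^m-O(d^{m-1})$. Apply Proposition~2 to the $N$ Fermat balls of $M_d$, one after the other. This gives
$$b(d\alpha) \leq b_{m-1}(M_d)+N(2q-2r) \leq e_m N d^m+O(d^{m-1})$$
for $d \geq 2$. The case $d=1$ is covered by Lemma~4 and the choice of $C$.
\end{proof}

\section{Signatures and the lower bound}

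We now recall the bounds of Thomas and Wood~\cite{TW} and extract their leading terms. Let $\mathcal L(X)$ be the total Hirzebruch class, associated with the power series $z/\tanh z$. Let $M$ be dual to $d\alpha$, with $d \geq 2$.

\begin{proof}[Proof of Theorem~1, lower bound] \quad

\noindent
i) \emph{$m$ is odd.} The dimension of $M$ is divisible by four, and the signature theorem~\cite{Hi} gives
\begin{equation}
\sigma(M)=\langle \tanh(d\alpha) \, \mathcal L(X),[X] \rangle.
\label{tanh}
\end{equation}
The coefficient of $z^m$ in $\tanh z$ is $\pm e_m$. Hence
$$b_{m-1}(M) \geq |\sigma(M)|=e_mNd^m+O(d^{m-1}).$$

\medskip
\noindent
ii) \emph{$m$ is even.} The submanifold $M$ is the zero set of a transverse section of $L^d$. The $d$-th roots of this section form a cyclic cover $\widehat X \subset L$ of $X$, branched along $M$. For $0<j<d$, let $\sigma_j$ be the signature of the eigenspace of $H^m(\widehat X;\C)$ belonging to $\omega=\exp(2\pi i j/d)$. Then
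\begin{equation}
\sigma_j=\Bigl\langle \frac{\cosh((d-2j)\alpha)}{\cosh(d\alpha)} \, \mathcal L(X),[X] \Bigr\rangle.
\label{sech}
\end{equation}
Indeed, by the $G$-signature theorem~\cite{AS}, the $l$-th power of the deck transformation, $0<l<d$, has signature
$$\langle \coth(\alpha+\pi i l/d) \tanh(d\alpha) \, \mathcal L(X),[X] \rangle.$$
Formula~(\ref{sech}) follows by Fourier inversion, since the invariant part has signature $\sigma(X)$ and only even powers of $\alpha$ contribute.

The eigenspace is the cohomology group $H^m(E;\C_\omega)$ of the exterior, for the local system defined by the cover. This system has monodromy $\omega^{\pm 1} \neq 1$ around a meridian, so the circle bundle $\partial E$ is acyclic for it. If $M$ is taut, it follows that $H^i(E;\C_\omega)=0$ for $i<m$, and by duality also for $i>m$. Therefore
\begin{equation}
|\sigma_j| \leq \dim H^m(E;\C_\omega)=\chi(X)-\chi(M)=b_{m-1}(M)+O(1).
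\label{rank}
\end{equation}
Take $j=\lfloor d/2 \rfloor$. The coefficient of $z^m$ in $1/\cosh z$ is $\pm e_m$, so~(\ref{sech}) gives $|\sigma_j|=e_mNd^m+O(d^{m-1})$.
\end{proof}

\begin{remark} In~\cite{RSS}, the Thom problem is phrased for the larger class of submanifolds $M$ such that $(X,M)$ is $(m-1)$-connected. In this class, the least middle Betti number is still $e_mNd^m+o(d^m)$. The upper bound is inherited from Theorem~1, and case i) did not use tautness.

In case ii), we use roots of unity of prime power order, as in~\cite{Gi}. Let $Q=p^a$ be the largest prime power dividing $d$; it tends to infinity with $d$. Choose $j=(d/Q)\lfloor Q/2 \rfloor$. Then $(d-2j)/d \leq 1/Q$, so $|\sigma_j|=e_mNd^m+o(d^m)$ by~(\ref{sech}). Ranks of matrices over $\Z[\omega]$ do not increase upon reduction modulo the prime $1-\omega$, whose residue field is $\F_p$. Together with the exact sequence of $(X,E)$, this gives
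$$|\sigma_j| \leq b_m(E;\F_p) \leq b_m(X;\F_p)+b_{m-1}(M;\F_p).$$
All other Betti numbers of $M$, over any field, are determined by $X$. Comparing Euler characteristics, we find $b_{m-1}(M;\F_p)=b_{m-1}(M)+O(1)$, uniformly in $p$.
\end{remark}

\begin{example} Let $\alpha$ be the hyperplane class of $\CP^4$ and $d=3$. We have
$$\mathcal L(\CP^4)=1+\tfrac53 \alpha^2+\alpha^4, \quad \frac{\cosh \alpha}{\cosh 3\alpha}=1-4\alpha^2+\tfrac{44}{3}\alpha^4,$$
so $\sigma_1=9$. A taut submanifold $M$ satisfies $\chi(\CP^4)-\chi(M)=1+b_3(M)$, and~(\ref{rank}) gives $b_3(M) \geq 8$. The cubic threefold has $b_3=10$, which the proof of Theorem~2 lowers by two. In this case we obtain the exact value, $b(3\alpha)=8$.
\end{example}

\end{document}
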